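\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathfrak S}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The optimal exponent for orthonormal waves]{Strichartz estimates for
orthonormal systems on compact manifolds: the optimal exponent for the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
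We find the optimal summability exponent in the orthonormal Strichartz estimates
for the wave and Klein--Gordon equations on compact manifolds of every dimension
$d\ge2$. In the interior of the admissible region we determine the exact range of
exponents, endpoints included. On the sharp admissible line we reach the optimal
threshold with no loss of regularity. This improves the theorems of Ji--Xu--Zhang
\cite{JXZ} and Wang--Zhang--Zhang \cite{WZZ}. It also proves the Euclidean
conjecture of Bez--Kinoshita--Shiraki \cite{BKS}, apart from its subcritical
endpoint, which we show to be false. The proof uses the $L^p$ improving property
of spherical averages and, when $d=2$, a three-curve tangency lemma. For fractional
Schr\"odinger equations we obtain the supercritical endpoint left open in \cite{JXZ}.
\end{abstract}
\tableofcontents

\section{Introduction}

Throughout, $(M,g)$ is a smooth closed Riemannian manifold of dimension $d\ge2$,
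$\Delta=-\Delta_g\ge0$, and $I$ is a compact interval of positive length. The
operator $P$ is either $\sqrt{\Delta+m^2}$ with $m\ge0$ (the \emph{wave case},
which includes Klein--Gordon), or $\Delta^{\alpha/2}$ with
$\alpha\in(0,\infty)\setminus\{1\}$ (the \emph{Schr\"odinger case}). The problem
is to find all $\beta\ge1$ for which
\begin{equation}\label{eq:str}
\Big\|\sum_j\nu_j|e^{itP}f_j|^2\Big\|_{L^{p/2}_tL^{q/2}_x(I\times M)}
\lesssim\|\nu\|_{\ell^\beta}
\end{equation}
holds for all orthonormal systems $(f_j)_j$ in $H^s(M)$ and all sequences $\nu$.
The case $\beta=1$ is the Strichartz estimate for one function, and a larger
$\beta$ measures the gain from orthogonality.

\begin{defi}
A pair $(p,q)\in[2,\infty]\times[2,\infty)$ is \emph{$\sigma$-admissible} if
$\frac1p+\frac\sigma q\le\frac\sigma2$. It is \emph{sharp} in the case of equality
and \emph{non-sharp} otherwise.
\end{defi}

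We put $(\sigma,\kappa)=(\frac{d-1}2,1)$ in the wave case and
$(\sigma,\kappa)=(\frac d2,\min\{\alpha,1\})$ in the Schr\"odinger case, and set
\[
\gamma=\gamma(p,q)=\frac d2-\frac dq-\frac\kappa p .
\]

\noindent\textbf{Notations.} We write $\jp u=(1+|u|^2)^{1/2}$,
$\jp D=(1+\Delta)^{1/2}$ and $\|f\|_{H^s}=\|\jp D^sf\|_2$. For $x>0$ let
$[x]=\min\{x,1/x\}$. The Schatten classes are denoted by $\Sp^\beta$. For
non-increasing $\nu\ge0$, $\|\nu\|_{\ell^{\beta,1}}=\sum_{j\ge1}\nu_jj^{1/\beta-1}$.

\subsection{Some known results}
For $\sigma$-admissible pairs, \eqref{eq:str} holds with $s=\gamma$ and $\beta=1$
by the work of Kapitanski \cite{Kap}, Burq--G\'erard--Tzvetkov \cite{BGT}, Dinh
\cite{Dinh} and Cacciafesta--Danesi--Meng \cite{CDM}. The orthonormal theory on
$\R^d$ was started by Frank--Lewin--Lieb--Seiringer \cite{FLLS} and Frank--Sabin
\cite{FS}, and was extended to non-sharp pairs in \cite{BHLNS,BLN}. Its results
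are stated in terms of the exponents
\[
\frac1{\beta_a(p,q)}=\frac1{ap}+\frac2q\quad(a>0),\qquad
\beta_*(p,q)=\min\Big\{\beta_{d/2}(p,q),\frac p2\Big\}.
\]
We call $(p,q)$ \emph{subcritical}, \emph{critical} or \emph{supercritical}
according as $\beta_{d/2}$ is less than, equal to or greater than $p/2$. (In the
wave case, \cite{WZZ,JXZ} use these words with $\beta_{(d-1)/2}$ in place of
$\beta_{d/2}$.) The best known result for waves on compact manifolds is due to
Wang--Zhang--Zhang \cite[Theorem 3]{WZZ} for sharp pairs, and to Ji--Xu--Zhang
\cite[Theorem 1.13]{JXZ} for non-sharp pairs.

\begin{thm}\label{thm:known}
In the wave case, let $(p,q)$ be $\frac{d-1}2$-admissible with $2<p<\infty$. Let
$s=\gamma$ if the pair is non-sharp and $s>\gamma$ if it is sharp. Then
\eqref{eq:str} holds for $\beta\le\beta_{(d-1)/2}$ when $\beta_{(d-1)/2}<p/2$, and
for $\beta<p/2$ otherwise.
\end{thm}

The known necessary condition at $s=\gamma$ is only $\beta\le\beta_*$. So there is
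a gap whenever $\beta_{(d-1)/2}<p/2$, which for $d=2$ means always. The same gap
occurs on $\R^d$ \cite{BLN}. Opposite expectations have been expressed. In
\cite{WZZ} the exponent $\beta_{(d-1)/2}$ is expected to be sharp.
Bez--Kinoshita--Shiraki \cite[Conjecture 1.2]{BKS} conjectured instead that the
Euclidean estimate holds for $\beta\le\beta_{d/2}$ at subcritical pairs and for
$\beta<p/2$ at all others. The question is recorded as open in
\cite[Remark 1.14]{JXZ} and, more recently, by Feng--Lee--Lee \cite{FLL}.

A second open question in \cite[Remark 3.13]{JXZ} is the endpoint $\beta=p/2$ in
the supercritical region. For $e^{it\Delta}$ on $\R^d$ this endpoint has been
obtained in a series of recent papers \cite{HT,Gong,FLL,GHT}. The theorem of
Hadama--Toyoshima \cite{HT} is abstract and assumes only the energy and dispersive
estimates. Applied to waves it leads again to $\beta_{(d-1)/2}$.

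\subsection{Main new results}
Our main theorem closes the gap.

\begin{thm}[Wave and Klein--Gordon]\label{thm:wave}
Let $d\ge2$, $m\ge0$ and $P=\sqrt{\Delta+m^2}$. Let $(p,q)$ be
$\frac{d-1}2$-admissible with $2<p<\infty$, and let $s=\gamma(p,q)$.

{\rm(I)} If $(p,q)$ is subcritical or critical, then \eqref{eq:str} holds if and
only if $\beta<\beta_{d/2}(p,q)$. If $(p,q)$ is subcritical and non-sharp, then
moreover
\begin{equation}\label{eq:lorentz}
\sup_{(f_j)_j}\Big\|\sum_j\nu_j|e^{itP}f_j|^2\Big\|_{L^{p/2}_tL^{q/2}_x(I\times M)}
\approx\|\nu\|_{\ell^{\beta_{d/2},1}}
\end{equation}
for every non-increasing $\nu\ge0$, the supremum being over orthonormal systems
in $H^s(M)$.

{\rm(II)} If $(p,q)$ is supercritical and non-sharp, then \eqref{eq:str} holds if
and only if $\beta\le p/2$. If it is supercritical and sharp, then \eqref{eq:str}
holds for $\beta<p/2$ and fails for $\beta>p/2$.
\end{thm}

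For example, the threshold for $\beta$ rises from $4/3$ to $3/2$ when $d=3$ and
$p=q=4$, and from $5/3$ to $5/2$ when $d=2$ and $(p,q)=(5,10)$. Both pairs are
sharp, and for sharp pairs we also remove the loss $s>\gamma$ in
Theorem~\ref{thm:known}.

\begin{rem}
Among the pairs in Theorem \ref{thm:wave}, the only case of \eqref{eq:str} that
we leave undecided is $\beta=p/2$ for pairs that are both sharp and supercritical.
\end{rem}

\begin{cor}[Euclidean space]\label{cor:euc}
Theorem \ref{thm:wave} remains true for $P=|D|$ on $\R^d$, with $I=\R$ and with
$\dot H^s(\R^d)$ in place of $H^s(M)$. Thus \cite[Conjecture 1.2]{BKS} is true,
except for the case $\beta=\beta_{d/2}$ of its subcritical part, which is false.
\end{cor}

\begin{thm}[Fractional Schr\"odinger]\label{thm:sch}
Let $d\ge2$ and $P=\Delta^{\alpha/2}$ with $\alpha\in(0,\infty)\setminus\{1\}$.
Let $(p,q)$ be non-sharp $\frac d2$-admissible with $2<p<\infty$, and let
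$s=\gamma(p,q)$.

{\rm(I)} If $(p,q)$ is subcritical and $\alpha>1$, then \eqref{eq:lorentz} holds.
Hence \eqref{eq:str} holds if and only if $\beta<\beta_{d/2}(p,q)$.

{\rm(II)} If $(p,q)$ is supercritical, then \eqref{eq:str} holds with $\beta=p/2$.
\end{thm}

\begin{rem}
Part (I) corrects one case of \cite[Theorem 1.9(I)]{JXZ}, where $s=\gamma$ and
$\beta=\beta_{d/2}$ are allowed simultaneously. For $\alpha>1$ this case fails, by
the example in Appendix \ref{app:weyl}. Indeed $\beta_{d/2}$ is then constant along
the lines on which $\gamma$ is constant, so real interpolation along these lines
cannot remove the Lorentz norm. The other cases of that theorem are not affected,
and we do not use it.
\end{rem}

Several ideas in the proofs come from earlier work. Treating nearby times by the
energy estimate and distant times by a Hilbert--Schmidt bound is the strategy of
\cite{HT}, and we sum over scales by Bourgain's trick \cite{Bou}. The concentration
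of the wave kernel on the light cone was exploited in Hilbert--Schmidt bounds by
Kinoshita--Ko--Shiraki \cite{KKS}, in their study of maximal estimates. The
classical counterpart of our problem is the X-ray transform over light rays, for
which see the appendix of Wolff \cite{Wol}. Our three-curve lemma is a variant of
the three-circle lemma of Marstrand \cite{Mar} and Kolasa--Wolff \cite{KW}; see
also \cite{Sch,PYZ}. The passage from sets to mixed norms is in the spirit of
Keel--Tao \cite{KT}.

\subsection{Structure of the paper}
Section \ref{sec:local} states a frequency-localized estimate on sets and reduces
it to bounds at a single time scale. Section \ref{sec:wave}, the core of the paper,
proves these bounds in the wave case. Section \ref{sec:main} sums over sets and
frequencies. The appendix contains the necessary conditions.

\section{Frequency-localized estimates on sets}\label{sec:local}

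\subsection{Ky Fan norms and the localized estimate}
For a compact operator $A$ and an integer $n\ge1$, let $\|A\|_{(n)}$ be the sum of
its $n$ largest singular values. This is a norm, and
\begin{gather}
\|A\|_{(n)}\le\min\{n\|A\|,\ n^{1/2}\|A\|_{\Sp^2},\ \|A\|_{\Sp^1}\},\label{eq:kf}\\
\|SS^*\|_{(n)}=\|S^*S\|_{(n)}
=\max\{\Tr(\Lambda S^*S):0\le\Lambda\le1,\ \Tr\Lambda\le n\}.\label{eq:var}
\end{gather}
In particular $S\mapsto\|SS^*\|_{(n)}^{1/2}$ is a norm, and composing $S$ with a
contraction does not increase it.

A measurable set $E$ in space-time is a \emph{$(\tau,k)$-set} if its slices $E_t$
have measure at most $k$ and are empty outside a set $\mathcal T$ of times with
$|\mathcal T|\le\tau$.

Let $\Pi_1=\one_{[0,2)}(\sqrt\Delta)$ and $\Pi_N=\one_{[N,2N)}(\sqrt\Delta)$ for
$N=2,4,8,\dots$. Fix $\varphi\in C_0^\infty((\frac12,4))$ with $0\le\varphi\le1$
and $\varphi=1$ on $[1,2]$. Put $U_1=e^{itP}\Pi_1$ and
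$U_N=e^{itP}\varphi(\sqrt\Delta/N)$ for $N\ge2$, viewed as operators from $L^2(M)$
to $L^2(I\times M)$.

\begin{prop}\label{prop:local}
In both cases, let $(p,q)$ be $\sigma$-admissible with $2<p<\infty$. For all $N$,
all $n$ and all $(\tau,k)$-sets $E\subset I\times M$,
\begin{equation}\label{eq:local}
\|\one_EU_NU_N^*\one_E\|_{(n)}\lesssim
N^{2\gamma}\,n^{1/\beta_*}\,\tau^{1-\frac2p}k^{1-\frac2q}.
\end{equation}
\end{prop}

In proving this we may assume $\tau,k\lesssim1$. An operator that is uniformly
bounded from $L^2(M)$ to $L^\infty(I\times M)$ then contributes $O(\tau k)$ by the
trace bound in \eqref{eq:kf}, which is acceptable since $\gamma\ge0$. We call such
operators \emph{negligible}. For instance, $U_1$ is negligible.

We recall the dispersive estimates of \cite{BGT,Dinh,CDM}, in the form given in
\cite[Section 2]{WZZ}.

\begin{lem}\label{lem:disp}
Let $\varphi\in C_0^\infty((0,\infty))$. There is $t_0>0$ such that, for $N\ge1$,
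the kernel of $e^{itP}\varphi(\sqrt\Delta/N)$ is $O(N^d\jp{Nt}^{-\sigma})$ for
$|t|\le t_0$ in the wave case, and is $O(N^d\jp{N^\alpha t}^{-\sigma})$ for
$|t|\le t_0N^{\kappa-\alpha}$ in the Schr\"odinger case.
\end{lem}

\subsection{Reduction principle}\label{sec:red}
We first work at unit frequency. Write $z=(t,x)$ and $w=(t',y)$, where time ranges
over a bounded interval and space over a measure space. Let
$Tg(z)=\langle g,\mathsf k_z\rangle$ be an operator defined on a Hilbert space, and
let $K(z,w)=\langle\mathsf k_w,\mathsf k_z\rangle$ be the kernel of $TT^*$. Assume
that
\begin{equation}\label{eq:hyp}
\sup_t\|Tg(t,\cdot)\|_2\lesssim\|g\|,\qquad |K(z,w)|\lesssim\jp{t-t'}^{-\sigma}.
\end{equation}
Our goal is the estimate
\begin{equation}\label{eq:unit}
\|\one_ETT^*\one_E\|_{(n)}\lesssim n^{1/\beta_*}\tau^{1-\frac2p}k^{1-\frac2q}
\end{equation}
for $(\tau,k)$-sets $E$, with all $\tau,k>0$.

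Let $J,J'$ be dyadic intervals of the same length $R\in\{1,2,4,\dots\}$. Write
$J\sim J'$ if their parents are equal or adjacent and, in case $R\ge2$, the
intervals $J,J'$ are neither equal nor adjacent. The squares $J\times J'$ with
$J\sim J'$ tile $\R^2$, and each $J$ has at most six partners. On $J\times J'$ we
have $|t-t'|\le4R$, and also $|t-t'|\ge R$ if $R\ge2$. Let $E_J$ be the part of $E$
with $t\in J$, and let $\tau_J=|\mathcal T\cap J|$. Then
\[
\one_ETT^*\one_E=\sum_RS_R,\qquad
S_R=\sum_{J\sim J',\ |J|=R}\one_{E_J}TT^*\one_{E_{J'}}.
\]
For a point $X=(\frac1q,\frac1p)$ put $e(X)=\frac2p-\sigma(1-\frac2q)$, so that the
sharp line is $\{e=0\}$. Let $\mathcal K$ be the set of points $X$ for which
\[
\|S_R\|_{(n)}\lesssim R^{e(X)}\,n^{\frac2p}\,\tau^{1-\frac2p}k^{1-\frac2q}
\]
uniformly in $R$, $n$ and $E$. Taking geometric means shows that $\mathcal K$ is
convex. We use the points
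\[
O=(0,0),\quad B=(\tfrac12,0),\quad D=(0,\tfrac12),\quad
G=(0,\tfrac14),\quad Z=(\tfrac12,\tfrac12).
\]

\begin{lem}\label{lem:basic}
The points $Z$, $D$ and $G$ belong to $\mathcal K$.
\end{lem}

\begin{proof}
The energy bound shows that each block of $S_R$ has norm $O(R)$, so
$\|S_R\|\lesssim R$. The kernel of $S_R$ is $O(R^{-\sigma})$ and is supported in
$E\times E$ and in $|t-t'|\le4R$. Hence $\|S_R\|\lesssim R^{1-\sigma}k$ by Schur's
test, and $\|S_R\|_{\Sp^2}^2\lesssim R^{1-2\sigma}\tau k^2$. By \eqref{eq:kf}, these
are the three claims.
\end{proof}

\begin{prop}[From one point to the admissible region]\label{prop:red}
Suppose there are $X_\pm\in\mathcal K$ with $e(X_-)<0<e(X_+)$ such that the segment
$[X_-,X_+]$ meets the sharp line at its critical point $X_0$. Then \eqref{eq:unit}
holds for all $\sigma$-admissible pairs with $2<p<\infty$.
\end{prop}

\begin{proof}
Let $\mathcal L$ be the set of points at which \eqref{eq:unit} holds with $2/p$ in
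place of $1/\beta_*$. It is convex. It contains $O$, because
$\Tr(\one_ETT^*\one_E)=\int_EK(z,z)\,dz\lesssim\tau k$. Summing over $R\ge1$ shows
that it contains every $X\in\mathcal K$ with $e(X)<0$. Next, if $e_-<0<e_+$ and
$(1-\vartheta)e_-+\vartheta e_+=0$, then
\[
\sum_R\min\{Q_-R^{e_-},Q_+R^{e_+}\}\lesssim Q_-^{1-\vartheta}Q_+^{\vartheta}
\qquad(Q_\pm>0).
\]
So $\mathcal L$ contains every point at which a segment of $\mathcal K$ crosses
from $\{e<0\}$ to $\{e>0\}$. In particular $X_0\in\mathcal L$.

If $\sigma>1$, then $e(D)<0<e(Z)$. Hence $\mathcal L$ contains $D$ and the
Keel--Tao endpoint $C=(\frac{\sigma-1}{2\sigma},\frac12)\in[D,Z]$, and therefore
the quadrilateral $OX_0CD$.

Otherwise $\sigma\in\{1,\frac12\}$. Put $D'=D$ if $\sigma=1$ and $D'=G$ if
$\sigma=\frac12$. Then $D'\in\mathcal K$ and $e(D')=0$. For $0<\lambda\le1$, the
segment with endpoints $(1-\lambda)D'+\lambda X_\pm$ lies in $\mathcal K$ and
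crosses the sharp line at $(1-\lambda)D'+\lambda X_0$. Thus $\mathcal L$ contains
$(D',X_0]$, and hence every point of the triangle $OX_0D'$ with $q<\infty$.

This proves \eqref{eq:unit} for critical and supercritical pairs. The subcritical
pairs lie in the triangle $OX_0B$, on which $1/\beta_*=1/\beta_{d/2}$ is affine.
At $B$ we have $\beta_*=1$, and \eqref{eq:unit} follows from the energy bound
$\|\one_ETT^*\one_E\|\lesssim\tau$. A geometric mean of the estimates at $O$,
$X_0$ and $B$ finishes the proof.
\end{proof}

\subsection{Fractional Schr\"odinger case}
Here Proposition \ref{prop:local} follows quickly; it could also be deduced from
\cite{HT}. Split $I$ into $O(N^{\alpha-\kappa})$ intervals $I_i$ of length at most
$t_0N^{\kappa-\alpha}$. On each $I_i$, use $N^\alpha t$ as the time variable and
$N^d\,dx$ as the measure on $M$. Then $T=N^{-d/2}U_N$ satisfies \eqref{eq:hyp} by
Lemma \ref{lem:disp}. The segment $[G,Z]$ crosses the sharp line at
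$(\frac{d-1}{2(d+1)},\frac d{2(d+1)})$, which is critical. So \eqref{eq:unit}
holds. With $\tau_i=|\mathcal T\cap I_i|$, the left side of \eqref{eq:local} is
therefore at most a constant times
\[
\sum_iN^{-\alpha}n^{1/\beta_*}(N^\alpha\tau_i)^{1-\frac2p}(N^dk)^{1-\frac2q}.
\]
Since $\sum_i\tau_i^{1-2/p}\lesssim N^{2(\alpha-\kappa)/p}\tau^{1-2/p}$, we obtain
\eqref{eq:local}.

\section{Wave and Klein--Gordon case}\label{sec:wave}

In this section $\sigma=\frac{d-1}2$. The critical point of the sharp line is
\[
F=\Big(\frac{(d-1)^2}{2(d^2+1)},\ \frac{d(d-1)}{2(d^2+1)}\Big),
\]
and it lies outside the triangle $ZDG$. We need two more points.

\begin{prop}\label{prop:HY}
For the operator $T$ in \eqref{eq:model} below, \eqref{eq:hyp} holds and
$H=(\frac1{2(d+1)},\frac14)\in\mathcal K$. If $d=2$, then also
$Y=(\frac1{18},\frac16)\in\mathcal K$.
\end{prop}

For $d\ge3$ we have $e(H)<0<e(Z)$ and
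$F=\frac{2(d+1)}{d^2+1}H+\frac{d^2-2d-1}{d^2+1}Z$. For $d=2$ we have
$e(Y)=-\frac19$, $e(H)=\frac16$ and $F=\frac35Y+\frac25H$. So Propositions
\ref{prop:HY} and \ref{prop:red} give \eqref{eq:unit} for this $T$.

\subsection{Parametrix and kernel estimates}
Fix a small $\eps>0$ depending only on $d$. Near a given point of $M$ choose
coordinates with $g_{ij}(0)=\delta_{ij}$. We use the Lax parametrix
\cite[Chapter VIII, \S3]{Tay}. Given a small $\eps_0>0$, if $\chi_0\in C_0^\infty$
is supported close enough to $0$ and $|t|$ is small enough, then
\[
e^{itP}(\chi_0f)(x)=\int e^{i\phi(z,\xi)}a(z,\xi)\widehat{\chi_0f}(\xi)\,d\xi
\]
up to an operator with a smooth kernel. Here $a$ is a symbol of order $0$ supported
in $|z|<\eps_0$. The phase $\phi$ is real, homogeneous of degree one in $\xi$, and
solves $\partial_t\phi=|\nabla_x\phi|_{g(x)}$ with $\phi(0,x,\xi)=x\cdot\xi$. In
particular $\nabla_z\phi(0,\xi)=(|\xi|,\xi)$.

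By \cite[Proposition 2.1]{BGT}, $\varphi(\sqrt\Delta/N)$ is a semiclassical
pseudodifferential operator. So, up to a negligible error, in the parametrix for
$U_N$ we may restrict $\xi$ smoothly to $|\xi|\approx N$. We split this region into
finitely many narrow cones. After a rotation, each is parametrized by
$\xi=Nr(u,1)$ with $r\approx1$, $u\in\R^{d-1}$, $|u|\le\frac14$. On a short time
interval, $U_N$ is therefore the sum of a negligible operator and finitely many
operators $f\mapsto N^{d/2}(TQf)(Nz)$. Here $Q:L^2(M)\to L^2(dr\,du)$ is uniformly
bounded, and
\begin{equation}\label{eq:model}
Tg(z)=\iint e^{ir\psi(z,u)}b(z,r,u)g(r,u)\,dr\,du,\qquad
\psi(z,u)=N\phi\big(z/N,(u,1)\big).
\end{equation}
The amplitude $b$ is supported where $|z|\le\eps_0N$, $r\approx1$ and
$|u|\le\frac14$, and its derivatives in $(z/N,r,u)$ are uniformly bounded. Put
$v(u)=(\jp u,u,1)\in\R^{1+d}$. If $\eps_0$ is small, then for $|z|\le2\eps_0N$ and
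$|u|\le1$,
\begin{equation}\label{eq:phase}
|\partial_u^\mu(\nabla_z\psi-v)|\le\eps\quad(|\mu|\le2),\qquad
|\partial_z^{\mu'}\partial_u^\mu\nabla_z\psi|\lesssim_{\mu,\mu'}N^{-|\mu'|}.
\end{equation}
Under the dilation, a $(\tau,k)$-set becomes an $(N\tau,CN^dk)$-set, and
\[
N^{-1}(N\tau)^{1-\frac2p}(N^dk)^{1-\frac2q}=N^{2\gamma}\tau^{1-\frac2p}k^{1-\frac2q}.
\]
Since $I$ is covered by finitely many translates of the short interval,
\eqref{eq:unit} for $T$ implies Proposition \ref{prop:local}. It remains to prove
Proposition \ref{prop:HY}. We may assume $E\subset\{|z|\le\eps_0N\}$.

The energy bound in \eqref{eq:hyp} is H\"ormander's $L^2$ estimate for oscillatory
integrals with nondegenerate mixed Hessian \cite[Theorem 2.1.1]{Sog}. To study the
kernel, put $h(u)=\psi(z,u)-\psi(w,u)$ and, for a function $\chi(u)$,
\[
K^\chi(z,w)=\iint e^{irh(u)}b(z,r,u)\overline{b(w,r,u)}\chi(u)\,dr\,du .
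\]
Thus $K=K^1$. By \eqref{eq:phase}, all derivatives of $h$ are $O(|z-w|)$, and
\begin{equation}\label{eq:h}
\|h-(z-w)\cdot v\|_{C^2(|u|\le1)}\lesssim\eps|z-w|.
\end{equation}
If $t\ne t'$ and $|x-y|\le3|t-t'|$, it follows that the eigenvalues of $\nabla^2h$
have the sign of $t-t'$ and size comparable to $|t-t'|$. Then $h$ has at most one
critical point $u_*=u_*(z,w)$ in $|u|<1$. When it exists we put $\Psi(z,w)=h(u_*)$.
The role of the light cone is played by the set
\[
\mathcal C=\big\{(z,w):\ t\ne t',\ |x-y|\le2|t-t'|,\ u_*\text{ exists},\
|u_*|\le\tfrac12,\ |\Psi|\le|t-t'|^{1/2}\big\},
\]
where $|z|,|w|\le\eps_0N$. Note that $\mathcal C$, $u_*$ and $|\Psi|$ are symmetric
in $z,w$. Set
\[
\mathcal M_R(z,w)=R^{-2\sigma}\jp{\Psi(z,w)}^{-2}\one_{\mathcal C}(z,w).
\]

\begin{lem}\label{lem:kernel}
Let $L>0$. If $|t-t'|\le4$, then $|K|\lesssim\jp{z-w}^{-L}$. If $R\ge2$,
$R\le|t-t'|\le4R$ and $|\partial^\mu\chi|\lesssim_\mu R^{|\mu|/2}$, then
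\[
|K^\chi(z,w)|^2\lesssim
\mathcal M_R(z,w)\,\jp{R^{1/2}\dist(u_*,\supp\chi)}^{-1}+|z-w|^{-L}.
\]
In particular, the kernel bound in \eqref{eq:hyp} holds.
\end{lem}

\begin{proof}
For $h_0=(z-w)\cdot v$ we have the identity
\[
x-y=(\nabla h_0,\ h_0-u\cdot\nabla h_0)-(t-t')\jp u^{-1}(u,1).
\]
If $|x-y|>2|t-t'|$, this and \eqref{eq:h} give $|h|+|\nabla h|\gtrsim|z-w|$. Each
integration by parts in $(r,u)$ then gains a factor $|z-w|^{-1/2}$ or better, and
both claims follow. The first claim is trivial in the remaining case.

Now let $|x-y|\le2|t-t'|\approx R$. Split the integral by a smooth partition of
unity in $u$ at scale $R^{-1/2}$. For each nonzero piece pick a point $u_i$ in the
support of its amplitude, and substitute $u=u_i+R^{-1/2}\tilde u$. The phase becomes
$rh(u_i)+r\tilde u\cdot R^{-1/2}\nabla h(u_i)$ plus a function with bounded
derivatives. In the variables $(r,r\tilde u)$ the piece is $R^{-\sigma}$ times the
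Fourier transform of a bump function. So for every $L$ it is
\[
O\Big(R^{-\sigma}\big(1+|h(u_i)|+R^{-1/2}|\nabla h(u_i)|\big)^{-L}\Big).
\]
If $h$ has no critical point with $|u_*|\le\frac12$, then $|u_i|\le\frac14$ and the
convexity of $\pm h$ give $|\nabla h(u_i)|\gtrsim R$. The sum is then rapidly
decreasing in $R\approx|z-w|$. Otherwise
\[
|\nabla h(u_i)|\gtrsim R|u_i-u_*|,\qquad |\Psi|\le|h(u_i)|+CR|u_i-u_*|^2 .
\]
Each piece is then $O(R^{-\sigma}\jp\Psi^{-L}\jp{R^{1/2}(u_i-u_*)}^{-L})$ for every
$L$. Summing in $i$ proves the claim on $\mathcal C$, and gives rapid decay in $R$
when $|\Psi|>|t-t'|^{1/2}$.
\end{proof}

\subsection{Spherical averages and the point $H$}
We use the $L^p$ improving estimate for averages with nonvanishing rotational
curvature; see \cite[Chapter 8, Section 7]{SS}.

\begin{lem}\label{lem:radon}
Let $\zeta\in C_0^\infty(\R^d\times\R^d)$ be supported in a ball of radius $O(1)$,
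and let $\Phi$ be real and smooth in the $c$-neighborhood of $\supp\zeta$. Suppose
that
\[
\left|\det\begin{pmatrix}0&\nabla_y\Phi\\ \nabla_x\Phi&\nabla^2_{xy}\Phi\end{pmatrix}\right|
\ge c>0\qquad\text{on }\{\Phi=0\}\cap\supp\zeta .
\]
Then $|\iint\delta(\Phi)\zeta\,f_1(x)f_2(y)\,dx\,dy|\le
C\|f_1\|_{\frac{d+1}d}\|f_2\|_{\frac{d+1}d}$. The constant depends only on $c$ and
on bounds for finitely many derivatives of $\Phi$ and $\zeta$.
\end{lem}

\begin{lem}\label{lem:sphere}
If $R\ge2$, $R\le|t-t'|\le4R$ and $E$ is a $(\tau,k)$-set, then
\[
\iint_{E_t\times E_{t'}}\mathcal M_R\,dx\,dy\lesssim R^{-\frac{d(d-1)}{d+1}}k^{\frac{2d}{d+1}}.
\]
\end{lem}

\begin{proof}
Put $\tilde\Psi(x,y)=R^{-1}\Psi(t,Rx;t',Ry)$. We may assume $R\lesssim\eps_0N$. By
\eqref{eq:phase} and the implicit function theorem, $u_*$ and $\tilde\Psi$ are smooth
with bounded derivatives in a neighborhood of fixed size of the rescaled slice of
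$\mathcal C$. Differentiating the critical value gives
\begin{gather*}
\nabla_x\tilde\Psi=\psi_x(z,u_*),\qquad \nabla_y\tilde\Psi=-\psi_x(w,u_*),\\
\nabla^2_{xy}\tilde\Psi=\psi_{xu}(z,u_*)\,(R^{-1}\nabla^2h)^{-1}\,\psi_{xu}(w,u_*)^T,
\end{gather*}
where subscripts on $\psi$ denote derivatives in its spatial and angular arguments.
For any $\lambda\in\R$, the determinant in Lemma \ref{lem:radon} for
$\Phi=\tilde\Psi-\lambda$ thus has absolute value
\[
\frac{|\det[\psi_{xu},\psi_x](z,u_*)|\ |\det[\psi_{xu},\psi_x](w,u_*)|}
{|\det(R^{-1}\nabla^2h)|}\approx1 .
\]
Majorize the indicator of the rescaled slice by a smooth cutoff, and split it over
pairs of unit cubes. Since $|x-y|\le8$ on the slice, each cube has $O(1)$ partners.
We apply Lemma \ref{lem:radon} to each pair. As $\frac{2d}{d+1}\ge1$, the results
can be summed by H\"older's inequality. Finally,
$\jp{R\tilde\Psi}^{-2}=\int\jp{R\lambda}^{-2}\delta(\tilde\Psi-\lambda)\,d\lambda$.
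The integral in the lemma is therefore at most a constant times
\[
R^{-(d-1)}\cdot R^{2d}\cdot R^{-1}\cdot(R^{-d}k)^{\frac{2d}{d+1}}
=R^{-\frac{d(d-1)}{d+1}}k^{\frac{2d}{d+1}}.\qedhere
\]
\end{proof}

The rapidly decreasing terms in Lemma \ref{lem:kernel} are harmless, because for
$L$ large and $|t-t'|\ge R$, or for $R=1$,
\begin{equation}\label{eq:tail}
\iint_{E_t\times E_{t'}}\jp{z-w}^{-2L}\,dx\,dy\lesssim R^{-L}\min\{k,k^2\}.
\end{equation}
Integrating over $t\in\mathcal T$ and $|t-t'|\le4R$, we get
$\|S_R\|_{\Sp^2}^2\lesssim\tau R^{1-\frac{d(d-1)}{d+1}}k^{\frac{2d}{d+1}}$. By
\eqref{eq:kf}, $H\in\mathcal K$. This completes the proof of
Proposition~\ref{prop:HY} for $d\ge3$.

\subsection{The three-curve lemma}
Let $d=2$, so that $u$ is a real variable. Now $p>4$ at $F$, and Hilbert--Schmidt
bounds alone do not reach this point. We will remove two short intervals of
directions at each $z$, estimate the removed part in trace norm, and show that the
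rest has a smaller Hilbert--Schmidt norm. In the next two lemmas the implicit
constants are absolute.

\begin{lem}\label{lem:cheb}
Let $u_1,u_2,u_3\in[-1,1]$ be distinct.

{\rm(a)} $|\det(\nabla_z\psi(z,u_i))_{i=1}^3|\approx\prod_{i<j}|u_i-u_j|$.

{\rm(b)} If $\psi(w,\cdot)-\psi(w',\cdot)$ takes the same value $c$ at
$u_1,u_2,u_3$, then $|w-w'|\le2|c|$, and the derivative of this function is
$O(\eps|c|)$ on $[-1,1]$.
\end{lem}

\begin{proof}
Let $\mathcal Df=(f[u_1],f[u_1,u_2],f[u_1,u_2,u_3])$ be the vector of divided
differences, so that $|\mathcal Df|\lesssim\|f\|_{C^2}$. Up to sign, the determinant
of the matrix $\mathcal Dv$ is a second divided difference of $\jp u$, which is
comparable to $1$. By \eqref{eq:phase} the same holds for
$\mathcal D\nabla_z\psi(z,\cdot)$, and row operations give (a).

For (b), put $f=\psi(w,\cdot)-\psi(w',\cdot)-c$ and $\eta=w-w'-(0,0,c)$. By
\eqref{eq:h}, $f=\eta\cdot v+O(\eps|w-w'|)$ in $C^2$. Since $\mathcal Df=0$, we get
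$|\eta|\lesssim\eps|w-w'|$. Hence $|w-w'|\le2|c|$ and $|f'|\lesssim\eps|c|$.
\end{proof}

\begin{lem}[Three-curve lemma]\label{lem:three}
Let $J\sim J'$ have length $R\ge2$, let $\theta\ge R^{-1/2}$, and let $w_1,w_2,w_3$
have time coordinates in $J'$. Let $\mathcal Z$ be the set of $z$ with $t\in J$
such that $(z,w_i)\in\mathcal C$ for each $i$ and the points $u_*(z,w_i)$ are at
mutual distances at least $\theta$. Then
\[
\int_{\mathcal Z}\prod_{i=1}^3\jp{\Psi(z,w_i)}^{-2}\,dz\lesssim\theta^{-3}.
\]
\end{lem}

\begin{proof}
We have $\nabla_z\Psi(z,w_i)=\nabla_z\psi(z,u_*(z,w_i))$. By Lemma
\ref{lem:cheb}(a), the Jacobian of $z\mapsto(\Psi(z,w_i))_{i=1}^3$ is
$\gtrsim\theta^3$ on $\mathcal Z$. By the area formula, it suffices to show that
this map is injective on each of the six parts of $\mathcal Z$ where the order of
the points $u_*(z,w_i)$ is fixed.

Suppose that $z$ and $z'$ have the same image $(c_1,c_2,c_3)$. Put
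$u_i=u_*(z,w_i)$ and $u_i'=u_*(z',w_i)$, labelled so that $u_1<u_2<u_3$ and
$u_1'<u_2'<u_3'$. We assume that $J$ lies to the right of $J'$; otherwise all
functions below change sign. Put
\[
\Theta=\psi(z,\cdot),\qquad\tilde\Theta=\psi(z',\cdot),\qquad
\Xi_i=\psi(w_i,\cdot)+c_i .
\]
By strict convexity, $\Theta\ge\Xi_i$ on $[-1,1]$ with equality only at $u_i$, and
$\tilde\Theta\ge\Xi_i$ with equality only at $u_i'$.

The function $f=\Xi_1-\Xi_2$ has at most two zeros. Indeed, three zeros would give
$|f'|\lesssim\eps|c_1-c_2|\lesssim\eps R^{1/2}$, by Lemma \ref{lem:cheb}(b) and the
definition of $\mathcal C$. For small $\eps$ this contradicts
\[
|f'(u_1)|=|(\Theta-\Xi_2)'(u_1)|\gtrsim R|u_1-u_2|\ge R^{1/2}.
\]

Now $f$ is positive at $u_1,u_1'$ and negative at $u_2,u_2'$. If $u_2\le u_1'$, then
$u_1<u_2<u_1'<u_2'$ and $f$ changes sign three times, which is impossible. Likewise
$u_2'\le u_1$ is impossible. So $\max\{u_1,u_1'\}<\min\{u_2,u_2'\}$. In the same way
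$\max\{u_2,u_2'\}<\min\{u_3,u_3'\}$. The three closed intervals with endpoints
$u_i,u_i'$ are thus disjoint.

Finally, $\Theta-\tilde\Theta\le0$ at $u_i$ and $\Theta-\tilde\Theta\ge0$ at $u_i'$.
So $\Theta-\tilde\Theta$ vanishes in each of these intervals, and Lemma
\ref{lem:cheb}(b) with $c=0$ gives $z=z'$.
\end{proof}

\subsection{The point $Y$}
We claim that for $d=2$ and every $\theta>0$,
\begin{equation}\label{eq:theta}
\|S_R\|_{(n)}\lesssim\theta\tau k+n^{1/2}\big(\theta^{-1}R^{-1/3}\tau k^{5/3}\big)^{1/2}.
\end{equation}
The choice $\theta^3=nR^{-1/3}\tau^{-1}k^{-1/3}$ then gives
$\|S_R\|_{(n)}\lesssim R^{-1/9}n^{1/3}\tau^{2/3}k^{8/9}$. This says that
$Y\in\mathcal K$, and finishes the proofs of Propositions \ref{prop:HY} and
\ref{prop:local}.

\begin{proof}[Proof of \eqref{eq:theta}]
The geometric mean of Lemma \ref{lem:sphere} and the trivial bound $R^{-1}k^2$ is
\begin{equation}\label{eq:mid}
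\iint_{E_t\times E_{t'}}\mathcal M_R\,dx\,dy\lesssim R^{-5/6}k^{5/3}.
\end{equation}
With \eqref{eq:tail} this gives $\|S_R\|_{\Sp^2}^2\lesssim\tau R^{1/6}k^{5/3}$ for all
$R\ge1$, which proves \eqref{eq:theta} for $\theta\le R^{-1/2}$. For $\theta\ge1$ we
use $\|\one_{E_J}T\|_{\Sp^2}^2\lesssim|E_J|$, which gives
$\|S_R\|_{\Sp^1}\lesssim\tau k$. So we may assume $R^{-1/2}<\theta<1$, and in
particular $R\ge2$.

Fix $J\sim J'$. For $z\in E_J$, let $\mu_z$ be the image of the measure
$\mathcal M_R(z,w)\one_{E_{J'}}(w)\,dw$ under $w\mapsto u_*(z,w)$. It is a finite
measure on $[-\frac12,\frac12]$. Consider the finitely many unions of two closed
intervals of radius $2\theta$ with centers in $\theta\Z\cap[-1,1]$. Let
$\mathcal B_z$ be the first one, in a fixed order, of maximal $\mu_z$-measure. Put
$\mathfrak m(z)=\mu_z(\R\setminus\mathcal B_z)$.

By maximality, for any two points of $[-\frac12,\frac12]$, the set of $u$ at
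distance at least $\theta$ from both has $\mu_z$-measure at least $\mathfrak m(z)$.
Choosing three points one after another, we see that the $\theta$-separated triples
have $\mu_z^{\otimes3}$-measure at least $\mathfrak m(z)^3$. Fubini's theorem and
Lemma \ref{lem:three} now give
\[
\int_{E_J}\mathfrak m(z)^3\,dz\lesssim\theta^{-3}R^{-3}|E_{J'}|^3 .
\]
Since $|E_J|\le Rk$ and $|E_{J'}|\le\tau_{J'}k$, H\"older's inequality yields
\begin{equation}\label{eq:m}
\int_{E_J}\mathfrak m(z)\,dz\lesssim\theta^{-1}R^{-1}|E_J|^{2/3}|E_{J'}|
\le\theta^{-1}R^{-1/3}\tau_{J'}k^{5/3}.
\end{equation}

Choose $0\le\chi_z\le1$, depending only on $\mathcal B_z$, such that $\chi_z=1$ on
the $\theta$-neighborhood of $\mathcal B_z$, $|\supp\chi_z|\lesssim\theta$ and
$|\chi_z^{(j)}|\lesssim_j\theta^{-j}$. Define $\tilde\chi_w$ for $w\in E_{J'}$ in
the same way, with $J$ and $J'$ interchanged. On $E_J\times E_{J'}$ write
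\[
K=K^{\chi_z\tilde\chi_w}+K^{1-\chi_z}+K^{\chi_z(1-\tilde\chi_w)}.
\]

The first term is the kernel of $T_1T_2^*$, where $T_1$ and $T_2$ are obtained from
$\one_{E_J}T$ and $\one_{E_{J'}}T$ by inserting $\chi_z(u)$ and $\tilde\chi_w(u)$ in
the amplitude. Its trace norm is at most
\[
\|T_1\|_{\Sp^2}\|T_2\|_{\Sp^2}\lesssim\theta|E_J|^{1/2}|E_{J'}|^{1/2}
\le\theta k(\tau_J+\tau_{J'}).
\]

Since $\theta>R^{-1/2}$, Lemma \ref{lem:kernel} applies to the second term and gives
\[
|K^{1-\chi_z}|^2\lesssim\mathcal M_R\one_{\{u_*\notin\mathcal B_z\}}
+R^{-1/2}\theta^{-1}\mathcal M_R+|z-w|^{-L}.
\]
By \eqref{eq:m}, \eqref{eq:mid} and \eqref{eq:tail} respectively, each of these three
functions has integral $O(\theta^{-1}R^{-1/3}\tau_{J'}k^{5/3})$ over
$E_J\times E_{J'}$. By symmetry, $|K^{\chi_z(1-\tilde\chi_w)}|^2$ obeys the same bound
with $\tau_J$ in place of $\tau_{J'}$.

Now sum over $J\sim J'$. The sets $E_J\times E_{J'}$ are disjoint, so the squared
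Hilbert--Schmidt norms add. We obtain $S_R=S'+S''$ with
$\|S'\|_{\Sp^1}\lesssim\theta\tau k$ and
$\|S''\|_{\Sp^2}^2\lesssim\theta^{-1}R^{-1/3}\tau k^{5/3}$. Then \eqref{eq:kf} gives
\eqref{eq:theta}.
\end{proof}

\section{Proof of main theorems}\label{sec:main}

This section proves the upper bounds. The lower bounds are in the appendix.

\subsection{From sets to mixed norms}
From now on $\tau$ and $k$ range over $2^{\Z}$. For a continuous function
$\rho\ge0$ on $I\times M$ put
\[
\omega[\rho](\tau,k)=\tau^{\frac2p-1}k^{\frac2q-1}
\sup\Big\{\int_E\rho:\ E\text{ is a $(\tau,k)$-set}\Big\}.
\]

\begin{lem}\label{lem:rearr}
If $1\le\beta\le\frac12\min\{p,q\}$, then
$\|\rho\|_{L^{p/2}_tL^{q/2}_x}\lesssim\|\omega[\rho]\|_{\ell^\beta}$.
\end{lem}

\begin{proof}
Let $f\ge0$ be a function on a nonatomic measure space, with decreasing
rearrangement $f^*$. Then $\|f\|_a^a\le\sum_kkf^*(k)^a$ and
$kf^*(k)\le\sup_{|A|\le k}\int_Af$. So for $\beta\le a$,
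\begin{equation}\label{eq:one}
\|f\|_a^\beta\lesssim\sum_k\Big(k^{\frac1a-1}\sup_{|A|\le k}\int_Af\Big)^\beta .
\end{equation}
Put $\rho_k(t)=\sup_{|A|\le k}\int_A\rho(t,x)\,dx$. We apply \eqref{eq:one} in $x$,
and then the triangle inequality in $L_t^{p/(2\beta)}$, to get
\[
\|\rho\|_{L^{p/2}_tL^{q/2}_x}^\beta\lesssim\sum_k\big(k^{\frac2q-1}\|\rho_k\|_{p/2}\big)^\beta .
\]
Now apply \eqref{eq:one} to each $\rho_k$. By uniform continuity, nearly optimal
sets $A$ can be chosen piecewise constant in $t$. Hence
$\sup_{|\mathcal T|\le\tau}\int_{\mathcal T}\rho_k$ equals the supremum of
$\int_E\rho$ over $(\tau,k)$-sets, and the lemma follows.
\end{proof}

We may assume that $\nu$ is nonnegative, non-increasing and finitely supported. Let
$\rho=\sum_j\nu_j|e^{itP}f_j|^2$. The functions $g_j=\jp D^\gamma f_j$ are
orthonormal in $L^2(M)$. Put
\[
\Gamma=\sum_j\nu_j|g_j\rangle\langle g_j|,\qquad
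\Gamma_N=M_N\Gamma M_N,\qquad M_N=N^\gamma\jp D^{-\gamma}\Pi_N .
\]
We have $\|M_N\|\le1$, and passing to the block diagonal does not increase Schatten
norms. Hence
\begin{equation}\label{eq:pinch}
\sum_N\|\Gamma_N\|_{\Sp^\beta}^\beta\le\|\nu\|_{\ell^\beta}^\beta\qquad(\beta\ge1).
\end{equation}
For $\Lambda=\Pi_N\Lambda\Pi_N\ge0$, let $\rho_\Lambda(t,x)$ be the diagonal of the
kernel of $e^{itP}\Lambda e^{-itP}$, and put
$\omega_\Lambda=N^{-2\gamma}\omega[\rho_\Lambda]$. This quantity is monotone and
subadditive in $\Lambda$. The triangle inequality in $\ell^2_j$ gives
$\rho^{1/2}\le\sum_NN^{-\gamma}\rho_{\Gamma_N}^{1/2}$. We apply Lemma
\ref{lem:rearr} to the squares of the partial sums, and use the triangle inequality
in $L^2(E)$. By monotone convergence,
\begin{equation}\label{eq:sum}
\|\rho\|_{L^{p/2}_tL^{q/2}_x}^{1/2}\lesssim
\Big\|\sum_N\omega_{\Gamma_N}^{1/2}\Big\|_{\ell^{2\beta}}
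\qquad\big(1\le\beta\le\tfrac12\min\{p,q\}\big).
\end{equation}

Let $(\tilde p,\tilde q)$ be another pair as in Proposition \ref{prop:local}, and
write $a_1=\frac2{\tilde p}-\frac2p$ and $a_2=\frac2{\tilde q}-\frac2q$. If
$\tilde\omega_\Lambda$ is defined using $(\tilde p,\tilde q)$, then
\begin{equation}\label{eq:shift}
\omega_\Lambda=(N^\kappa\tau)^{-a_1}(N^dk)^{-a_2}\,\tilde\omega_\Lambda .
\end{equation}
Moreover $\int_E\rho_\Lambda=\Tr(\Lambda U_N^*\one_EU_N)$. So \eqref{eq:var} and
Proposition \ref{prop:local} show that, for real $n>0$,
\begin{equation}\label{eq:omega}
\tilde\omega_\Lambda\lesssim n^\lambda\qquad\text{if }\
0\le\Lambda\le1,\quad\Tr\Lambda\le n,\quad\frac1{\beta_*(\tilde p,\tilde q)}\le\lambda\le1 .
\end{equation}
For $n<1$ this follows by applying the case $n=1$ to $\Lambda/n$.

\subsection{The non-sharp region}
Here $(p,q)$ is an interior point of the admissible region. So we may take
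$a_1,a_2=\pm\delta$, with independent signs and a small $\delta>0$.

\begin{proof}[Proof of the non-sharp case of Theorem \ref{thm:wave}{\rm(II)}, and of
Theorem \ref{thm:sch}{\rm(II)}]
Let $\lambda_{N,1}\ge\lambda_{N,2}\ge\cdots$ be the eigenvalues of $\Gamma_N$. Then
$\Gamma_N\le\sum_n\lambda_{N,n}Q_{N,n}$, where $n$ runs over $1,2,4,\dots$ and
$Q_{N,n}\le\Pi_N$ is a projection of rank at most $n$. Put
$c_{N,n}=\lambda_{N,n}n^{2/p}$. By \eqref{eq:pinch},
$\|c\|_{\ell^{p/2}}\lesssim\|\nu\|_{\ell^{p/2}}$.

Near a supercritical pair we have $1/\beta_*(\tilde p,\tilde q)=\frac2p+a_1$. With
the best choice of signs, \eqref{eq:shift} and \eqref{eq:omega} give
\[
\sum_N\omega_{\Gamma_N}(\tau,k)^{1/2}\lesssim
\sum_{N,n}c_{N,n}^{1/2}\,[N^\kappa\tau/n]^{\delta/2}\,[N^dk]^{\delta/2}.
\]
The kernel on the right has uniformly bounded sums over $(N,n)$, and also over
$(\tau,k)$. By Schur's test it is bounded on $\ell^p$. Supercritical pairs satisfy
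$p<q$, so we may use \eqref{eq:sum} with $\beta=p/2$. This gives \eqref{eq:str}
with $\beta=p/2$.
\end{proof}

For the remaining cases it suffices to treat projections. Indeed, suppose that
\begin{equation}\label{eq:proj}
\|\rho\|_{L^{p/2}_tL^{q/2}_x}\lesssim n^{1/\beta}
\qquad\text{whenever $\Gamma$ is a projection of rank $n$.}
\end{equation}
Splitting the indices $j$ into dyadic blocks gives \eqref{eq:str} with
$\ell^{\beta,1}$ on the right, and hence with $\ell^{\beta_1}$ for every
$\beta_1<\beta$. When $\Gamma$ is a projection of rank $n$, we have
$0\le\Gamma_N\le1$, and the traces $n_N=\Tr\Gamma_N$ satisfy $\sum_Nn_N\le n$.

\begin{proof}[Proof of the non-sharp case of Theorem \ref{thm:wave}{\rm(I)}, and of
Theorem \ref{thm:sch}{\rm(I)}]
Now $\kappa=1$. Put $1/\beta=1/\beta_{d/2}(p,q)+\eta$, where $\eta=0$ for a
subcritical pair and $\eta>0$ is arbitrarily small for a critical pair. Then
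$\beta\le\frac12\min\{p,q\}$. For small $\delta$, the number
$\lambda=\frac1\beta+\frac{a_1}d+a_2$ is allowed in \eqref{eq:omega}. Hence
\[
\omega_{\Gamma_N}(\tau,k)\lesssim
n_N^{1/\beta}\,[N\tau/n_N^{1/d}]^\delta\,[N^dk/n_N]^\delta .
\]
For $L\in2^\Z$, let $\mathcal N_L$ be the set of $N$ with $L\le n_N^{1/d}/N<2L$, and
let $n^{(L)}=\sum_{N\in\mathcal N_L}n_N$. On $\mathcal N_L$ the numbers
$n_N\approx(LN)^d$ grow geometrically, so
$\sum_{N\in\mathcal N_L}n_N^{1/(2\beta)}\lesssim(n^{(L)})^{1/(2\beta)}$. Thus
\[
\sum_N\omega_{\Gamma_N}(\tau,k)^{1/2}\lesssim
\sum_L(n^{(L)})^{\frac1{2\beta}}\,[\tau/L]^{\delta/2}\,[k/L^d]^{\delta/2}.
\]
Since $\sum_Ln^{(L)}\le n$, Schur's test on $\ell^{2\beta}$ and \eqref{eq:sum} give
\eqref{eq:proj}. This proves \eqref{eq:str} for all exponents below $\beta_{d/2}$,
and the upper bound in \eqref{eq:lorentz}.
\end{proof}

\subsection{The sharp line}
Let $(p,q)$ be sharp, in the wave case. By splitting $I$ we may assume
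$|I|\le t_0$. We can now move the exponents in both directions only along the sharp
line. This gives no decay within the sets
\[
\Sigma_l=\{(\tau,k):2^l\le k\tau^{-\sigma}<2^{l+1}\},\qquad l\in\Z,
\]
each of which contains exactly one pair for each $\tau$. We use almost orthogonality
instead.

\begin{lem}\label{lem:line}
Let $1<\beta\le\beta_*(p,q)$ and $n\ge1$. If $\Lambda=\Pi_N\Lambda\Pi_N$,
$0\le\Lambda\le1$ and $\Tr\Lambda\le n$, then
$\|\omega_\Lambda\|_{\ell^\beta(\Sigma_l)}\lesssim n^{1/\beta}\log(2n)$, uniformly in
$N$ and $l$.
\end{lem}

\begin{proof}
We may assume that $n$ is an integer. For $i\in\Z$ let $(\tau_i,k_i)\in\Sigma_l$ with
$\tau_i=2^i$, let $E^i$ be a $(\tau_i,k_i)$-set, and put
\[
V_i=N^{-\gamma}\tau_i^{\frac1p-\frac12}k_i^{\frac1q-\frac12}\,\one_{E^i}U_N .
\]
By duality and \eqref{eq:var}, it suffices to bound $\|\sum_ic_iV_i^*V_i\|_{(n)}$ for
finitely supported $c\ge0$ with $\|c\|_{\ell^{\beta'}}\le1$.

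On the sharp line, $\sigma(1-\frac2q)=\frac2p$ and $(d-\sigma)(1-\frac2q)=2\gamma$.
By unitarity and Lemma \ref{lem:disp} (whose analogue for $U_1$ is trivial),
\begin{align*}
\|\one_{E^i_t}U_N(t)U_N(t')^*\one_{E^j_{t'}}\|
&\lesssim\min\{1,\ N^{d-\sigma}(k_ik_j)^{\frac12}|t-t'|^{-\sigma}\}\\
&\le N^{2\gamma}(k_ik_j)^{\frac12-\frac1q}|t-t'|^{-\frac2p}.
\end{align*}
Apply the Hardy--Littlewood--Sobolev inequality in time, with the two exponents whose
reciprocals are $1-\frac1p\pm\delta$. For small $\delta>0$ both exponents lie in
$(1,2)$. H\"older's inequality on the time supports then gives
\[
\|V_iV_j^*\|\lesssim2^{-\delta|i-j|}.
\]

Split the indices into residue classes modulo $\lceil\delta^{-1}\log_2(2n)\rceil$.
There are $O(\log(2n))$ classes. Within one class, \eqref{eq:var} shows that
$\sum_ic_iV_i^*V_i$ has the same Ky Fan norms as the block matrix
$\big((c_ic_j)^{1/2}V_iV_j^*\big)_{i,j}$. The off-diagonal part of this matrix has
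operator norm $O(1/n)$, so it contributes $O(1)$. Among the $n$ largest eigenvalues
of the diagonal part, let $n_i$ come from the $i$th block. By Proposition
\ref{prop:local}, their sum is at most a constant times
\[
\sum_ic_in_i^{1/\beta_*}\le\sum_ic_in_i^{1/\beta}\le n^{1/\beta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wave} for sharp pairs]
Let $1<\beta<\beta_*(p,q)$, and let $\Gamma$ be a projection of rank $n$. The choice
$a_2=\pm\delta$, $a_1=-\sigma a_2$ gives two sharp pairs, and
$\beta<\beta_*(\tilde p,\tilde q)$ at both if $\delta$ is small. On $\Sigma_l$ the
factor in \eqref{eq:shift} is comparable to $(N^{d-\sigma}2^l)^{-a_2}$. Apply Lemma
\ref{lem:line} at these two pairs to $\Gamma_N$, or to $\Gamma_N/n_N$ if $0<n_N<1$.
We find
\[
\|\omega_{\Gamma_N}\|_{\ell^\beta(\Sigma_l)}\lesssim
n_N^{1/\beta}\,[N^{d-\sigma}2^l]^\delta\log(2n).
\]
In \eqref{eq:sum}, use the triangle inequality on each $\Sigma_l$, and then Schur's
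test in $(N,l)$. Since $\sum_Nn_N\le n$, the result is
$\|\rho\|_{L^{p/2}_tL^{q/2}_x}\lesssim n^{1/\beta}\log(2n)$. As $\beta<\beta_*$ was
arbitrary, \eqref{eq:proj} holds for all $\beta<\beta_*$, and hence so does
\eqref{eq:str}.
\end{proof}

\subsection{Proof of Corollary \ref{cor:euc}}
By approximation and Fatou's lemma, it suffices to treat finitely many $\nu_j\ge0$ and
orthonormal functions $g_j=|D|^\gamma f_j$ with
$\hat g_j\in C_0^\infty(\R^d\setminus\{0\})$. On the torus $\R^d/(2\pi\Z)^d$ define
\[
g_j^L(x)=(2\pi)^{-d}L^{-d/2}\sum_{\xi\in\Z^d}\hat g_j(\xi/L)e^{i\xi\cdot x},\qquad
u_j^L=e^{it\sqrt\Delta}\jp D^{-\gamma}g_j^L .
\]
As $L\to\infty$, convergence of Riemann sums shows that the Gram matrix of
$(g_j^L)_j$ tends to the identity, and that
\[
L^{\gamma-d/2}u_j^L(t/L,x/L)\longrightarrow e^{it|D|}f_j(x)\qquad\text{pointwise.}
\]
So the eigenvalues of $\sum_j\nu_j|g_j^L\rangle\langle g_j^L|$ tend to the $\nu_j$.
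Apply Theorem \ref{thm:wave} with $I=[-1,1]$ to the spectral decomposition of this
operator. The rescaling above preserves the $L^p_tL^q_x$ norm, since
$\gamma=\frac d2-\frac dq-\frac1p$. Fatou's lemma now gives the upper bounds on
$\R\times\R^d$. The lower bounds are in Appendix \ref{app:euc}.\qed

\appendix
\section{Necessary conditions}

Let $(e_j)_{j\ge1}$ be an orthonormal eigenbasis of $\sqrt\Delta$, with eigenvalues
$\lambda_1\le\lambda_2\le\cdots$. Throughout, $s=\gamma$ and
$\rho=\sum_j\nu_j|e^{itP}f_j|^2$.

\subsection{The condition $\beta<\beta_{d/2}$}\label{app:weyl}
Consider the wave case, or the Schr\"odinger case with $\alpha>1$. Then
$2\gamma/d=1-1/\beta_{d/2}$. Take $f_j=\jp{\lambda_j}^{-\gamma}e_j$. Weyl's law gives
$\jp{\lambda_j}\approx j^{1/d}$. So for non-increasing $\nu\ge0$, H\"older's
inequality yields
\[
\|\rho\|_{L^{p/2}_tL^{q/2}_x}\gtrsim\int_I\int_M\rho
\approx\sum_j\nu_jj^{-2\gamma/d}=\|\nu\|_{\ell^{\beta_{d/2},1}}.
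\]
This is the lower bound in \eqref{eq:lorentz}. For $\nu_j=j^{-1/\beta_{d/2}}$,
$j\le L$, the right side is comparable to $\log L$, while
$\|\nu\|_{\ell^{\beta_{d/2}}}\approx(\log L)^{1/\beta_{d/2}}$. Since $\beta_{d/2}>1$,
\eqref{eq:str} fails for $\beta\ge\beta_{d/2}$. A similar example is used on the
critical line in \cite[Example 3.11]{JXZ}.

\subsection{The condition $\beta\le p/2$}
In the wave case this condition is known \cite{WZZ,JXZ}; we include the argument. We
may assume $0\in I$. Fix $x_0\in M$. The local Weyl law \cite{Hor} states that
$\sum_{\lambda_j\le\lambda}|e_j(x_0)|^2=c\lambda^d+O(\lambda^{d-1})$ with $c>0$. So if
$C$ is large, the sets $W_l=\{j:Cl\le\lambda_j<C(l+1)\}$ satisfy
$c_l:=\sum_{j\in W_l}|e_j(x_0)|^2\approx l^{d-1}$ for large $l$. For $N\le l<2N$ take
$\nu_l=1$ and
\[
f_l=c_l^{-1/2}\sum_{j\in W_l}\jp{\lambda_j}^{-\gamma}\,\overline{e_j(x_0)}\,e_j .
\]
These functions are orthonormal in $H^\gamma(M)$. For $|t|\le1/C$ the phases
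$t(\lambda_j^2+m^2)^{1/2}$, $j\in W_l$, differ by at most $1$. Hence
$\rho(t,x_0)\gtrsim N^{d-2\gamma}$.

For such $t$, choose a unit vector $(a_l)_l$ such that $u=\sum_la_le^{itP}f_l$
satisfies $|u(x_0)|^2=\rho(t,x_0)$. Then $|u|^2\le\rho(t,\cdot)$ on $M$. Bernstein's
inequality $|u(x_0)|\lesssim N^{d/q}\|u\|_q$ gives
\[
\|\rho(t,\cdot)\|_{q/2}\gtrsim N^{d-2\gamma-2d/q}=N^{2/p}.
\]
Thus \eqref{eq:str} forces $N^{2/p}\lesssim N^{1/\beta}$, that is, $\beta\le p/2$.

\subsection{Euclidean case}\label{app:euc}
The necessity of $\beta\le p/2$ on $\R^d$ is proved in \cite[Section 6]{BLN}. For the
other condition, let $\|\chi\|_2=1$, with $\hat\chi\ge0$ smooth and supported in
$|\xi|<\frac12$. Enumerate $\Z^d\setminus\{0\}$ as $(\xi_j)_{j\ge1}$ with
$|\xi_j|\approx j^{1/d}$. The functions $f_j=|D|^{-\gamma}(e^{i\xi_j\cdot x}\chi)$ have
disjoint Fourier supports, so they are orthonormal in $\dot H^\gamma$. For
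$|t|+|x|\le1$, the phase $x\cdot\xi+t|\xi|$ varies by at most $1$ on the support of
$\hat f_j$. Hence $|e^{it|D|}f_j(x)|^2\gtrsim j^{-2\gamma/d}$ there, and
$\rho\gtrsim\|\nu\|_{\ell^{\beta_{d/2},1}}$ on this set. We conclude as in Appendix
\ref{app:weyl}.

\end{document}
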